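\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\otr}{otr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Coeff}{Coeff}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbf X}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\sI}{\mathsf I}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\av}[1]{\langle #1\rangle}

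\title{The Di Francesco--Itzykson--Zuber Theorem\\ for Multi-Matrix Kontsevich Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fiorenza and Murri proved that, in the Kontsevich model with an odd one-matrix potential, derivatives with respect to the times are averages of polynomials in traces. We extend this to any number of bosonic and fermionic matrices and to every solution of the noncommutative quantum master equation, and we replace their recursion by a closed formula. For real polynomial single-trace potentials we prove that the master equation is also necessary. For one matrix we show that the operators are unique, and that the polynomial averages form a free module over the derivatives, of rank one only for cubic potentials.
\end{abstract}

\section{Introduction}

This paper is about the Feynman expansion of the integrals
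\begin{equation}\label{eq:integral}
\av{e^W}_\Lambda=\int_{\mathcal H(N)^d}\exp W(X_1,\dots,X_d)\,
d\mu_\Lambda(X_1)\cdots d\mu_\Lambda(X_d).
\end{equation}
Here $\mathcal H(N)$ is the space of Hermitian matrices of size $N$, the matrix $\Lambda$ is diagonal and positive, and $\mu_\Lambda$ is the probability measure proportional to $\exp(-\frac12\tr\Lambda X^2)\,dX$. The potential $W$ is built from traces of words in the $X_a$.

For $d=1$ and
\begin{equation}\label{eq:onematrix}
W=-\sqrt{-1}\sum_{j\ge0}(-1/2)^js_j\frac{\tr X^{2j+1}}{2j+1},
\end{equation}
Kontsevich \cite{K1} showed that \eqref{eq:integral} is a series $Z(s_*;t_*)$ in the times
\[
t_k=-(2k-1)!!\,\tr\Lambda^{-2k-1},
\]
and that it generates the integrals of $\psi$ classes over combinatorial cycles in moduli spaces of curves. For the cubic potential, Witten \cite{W} conjectured that the $t$-derivatives of $Z$ are exactly the averages of polynomials in the odd traces. Di Francesco, Itzykson and Zuber \cite{DFIZ} proved this. Fiorenza and Murri \cite{FM} then treated all the potentials \eqref{eq:onematrix}. They found operators
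\begin{equation}\label{eq:FM}
D_k=c_ks_1^{2k+1}\frac{\partial}{\partial s_k}+\text{terms of lower degree in }s_1
\qquad\text{with}\qquad \frac{\partial Z}{\partial t_k}=D_kZ,
\end{equation}
and hence a homomorphism $P\mapsto D_P$, defined on the free algebra $\C\langle\partial/\partial t_*\rangle$, with $PZ=D_PZ$. The $D_k$ are \emph{triangular}: they are series in the monomials $s_*^{m_*}\partial_{s_*}^{n_*}$, of bounded degree in $s_*$, with $\sum_j(2j+1)n_j\le\sum_{j\ge1}(2j-1)m_j$. They come from a recursion, in which unwanted terms are shown indirectly to cancel.

As is remarked in \cite{FM}, the $s_j$ are the structure constants of a one-dimensional cyclic $A_\infty$-algebra. We work with an arbitrary finite-dimensional super vector space $A$ with an even scalar product, and take one matrix for each basis vector. Polynomials in the traces of words, which we call \emph{observables}, form a complex under Barannikov's operator $\Delta$ \cite{B1,B2}; the definitions are in Section~\ref{sec:words}. The equation $\Delta e^S=0$ is the quantum master equation, which describes quantum cyclic $A_\infty$-structures on $A$. If $A=\C$, then $\Delta=0$.

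Enlarge all matrices by $M$ rows and columns. Formula \eqref{eq:H} below defines a second order operator $\partial_H$ in the added entries. Its coefficients are constants, and depend neither on $\Lambda$ nor on the potential. For an observable $F$ put
\begin{equation}\label{eq:Dk}
\D_kF=-\frac1{(2k-1)!!\,(2k+1)!}\,\Coeff_M^1\Bigl(\partial_H^{\,2k+1}F\Bigr)\Big|_N .
\end{equation}
The bar means that the added entries are set to zero. The result is a polynomial in $M$, and $\Coeff^1_M$ is its linear coefficient.

\begin{mainthm}
Let $A$ be a finite-dimensional super vector space with an even scalar product.
\begin{enumerate}
\item[\rm(i)] The operators $\D_k$ map observables to observables and commute with $\Delta$. They commute with each other up to homotopy, so $\C[\partial/\partial t_*]$ acts on the cohomology of $\Delta$.
\item[\rm(ii)] If $\Delta F=0$, there is a unique series $Z_F(t_*)$ with $\av F_\Lambda=Z_F(t_*(\Lambda))$ for all $N$ and $\Lambda$. It depends only on the cohomology class of $F$, and
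\[
\frac{\partial Z_F}{\partial t_k}=Z_{\D_kF}\qquad(k\ge0).
\]
\end{enumerate}
In particular, if $\Delta e^S=0$, then
\begin{equation}\label{eq:insertion}
\frac{\partial^n\av{e^S}_\Lambda}{\partial t_{k_1}\cdots\partial t_{k_n}}=\av{Q\,e^S}_\Lambda,
\qquad Q=e^{-S}\D_{k_1}\cdots\D_{k_n}e^S,
\end{equation}
and $Q$ is a polynomial in traces whenever $S$ is.
\end{mainthm}

For a single-trace $S$, the master equation holds for all multiples of $S$ exactly when $\{S,S\}=0$ and $\Delta S=0$. The first equation is the $A_\infty$ relation, and the second is a unimodularity condition. In the basic case of real polynomial potentials, these conditions give the exact range of validity of the theorem.

\begin{theorem}\label{thm:converse}
Let $W$ be a finite linear combination of traces of nonempty words in $X_1,\dots,X_d$, real on Hermitian matrices. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\av{W^2}_\Lambda$ and $\av{W^4}_\Lambda$ are polynomials in the $t_k$, independent of $N$.
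\item[\rm(b)] Only words of odd length occur in $W$, and the corresponding observable $S$ satisfies $\{S,S\}=0$ and $\Delta S=0$.
\item[\rm(c)] For every $c\in\C$, $\av{e^{cW}}_\Lambda$ is a series in the $t_k$, independent of $N$, and each of its derivatives equals $\av{Qe^{cW}}_\Lambda$ for some polynomial $Q$ in traces.
\end{enumerate}
\end{theorem}

One might hope that the $A_\infty$ relation alone implies \eqref{eq:insertion}. This is false: Section~\ref{sec:counter} gives a four-dimensional cyclic $A_\infty$-algebra whose partition function is not a series in the $t_k$.

For one matrix, formula \eqref{eq:Dk} also tells us which polynomial averages are derivatives.

\begin{theorem}\label{thm:one}
Let $A=\C$.
\begin{enumerate}
\item[\rm(i)] There is only one triangular operator $D_k$ with $\partial Z/\partial t_k=D_kZ$. It is determined by $D_ke^W=\D_ke^W$, with $W$ as in \eqref{eq:onematrix}, and $c_k^{-1}=2^k(2k-1)!!$. The map $P\mapsto D_P$ induces an isomorphism from $\C[\partial/\partial t_*]$ onto a maximal commutative algebra of triangular operators.
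\item[\rm(ii)] Let $V$ be an odd polynomial of degree $\nu+2\ge3$. The averages $\av{Qe^{\tr V}}_\Lambda$, with $Q\in\C[\tr X,\tr X^3,\dots]$, form a free $\C[\partial/\partial t_*]$-module. A basis is obtained by letting $Q$ run over the monomials in the $\tr X^j$ with $j$ odd and not divisible by $\nu$. In particular, all these averages are of the form $P(\partial/\partial t_*)\av{e^{\tr V}}_\Lambda$ if and only if $V$ is cubic.
\end{enumerate}
\end{theorem}

The models we use, and their description by queer matrices, are due to Barannikov \cite{B2,B3}. He interprets their expansion as the pairing of products of $\psi$ classes with the homology class defined by $S$ in Kontsevich's compactification. This accounts for the dependence on the $t_k$ alone, of which we give a direct proof. He also proves independence of the choice of propagator, and Lemma~\ref{lem:change} is a relative form of that result. The idea of computing $\partial/\partial t_k$ by adding an eigenvalue to $\Lambda$ is Witten's \cite{W}, and is the starting point of \cite{FM}. The new ingredient in the Main Theorem is a propagator for the added entries which does not involve $\Lambda$.

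For one matrix, Orlov \cite{O} writes the integral as an exponential of commuting BKP operators, so a fermionic description of the $D_k$ and their commutativity are implicit in his work; see also \cite{BW}. The constant $2^k(2k-1)!!$ is known from \cite{DFIZ,AC}, and its counterpart in cohomology from \cite{I,M}. I have not found \eqref{eq:Dk}, the formula \eqref{eq:insertion} for several matrices, Theorem~\ref{thm:converse}, or the non-cubic case of Theorem~\ref{thm:one}(ii) in the literature.

\subsection*{Plan of the paper}
Section~\ref{sec:words} introduces observables and the master equation. Section~\ref{sec:model} defines the Gaussian average and compares different propagators. Section~\ref{sec:witten} gives a version of Witten's formula with constant propagator, and Section~\ref{sec:proof} deduces the Main Theorem. Theorem~\ref{thm:converse} is proved in Section~\ref{sec:converse}. Section~\ref{sec:final} contains the proof of Theorem~\ref{thm:one} and the examples.

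\section{Cyclic words and queer matrices}\label{sec:words}

Tensor products and commutators follow the Koszul sign rule throughout.

\subsection{Observables}
The queer algebra is $Q_N=M_N(\C)\oplus M_N(\C)\theta$, where $\theta$ is odd, commutes with matrices, and satisfies $\theta^2=1$. The \emph{odd trace} is the odd linear form $\otr(u+v\theta)=\tr v$. Since $[v\theta,v'\theta]=vv'+v'v$, the kernel of $\otr$ is exactly the span of the commutators.

Fix a homogeneous basis of $A$, indexed by $a$. The scalar product is even, supersymmetric and nondegenerate; let $(g_{ab})$ be the inverse of its matrix. Put
\[
\X_a=\eta_a+X_a\theta .
\]
The entries of $X_a$ are indeterminates with the parity of the $a$-th basis vector, and those of $\eta_a$ have the opposite parity. They generate a supercommutative algebra $\mathcal O_N$, and $\X_a$ is a homogeneous element of $\mathcal O_N\otimes Q_N$.

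\begin{definition}
An \emph{observable} is a polynomial $F$ in the odd traces $\otr(\X_{a_1}\cdots\X_{a_n})$, regarded as the sequence of its values $F_N\in\mathcal O_N$. We also allow formal sums of homogeneous observables of increasing degree, and treat them degree by degree.
\end{definition}

Suppose that $A$ is purely even, so that all the $\X_a$ are odd. Rotating a word by one letter preserves its odd trace if its length is odd, and changes the sign if its length is even. At $\eta=0$, the odd trace of a word becomes $\tr(X_{a_1}\cdots X_{a_n})$ for odd $n$, and zero for even $n$.

\subsection{Contractions}
In $Q_N\otimes Q_N$ put $\alpha=\theta\otimes1$, $\beta=1\otimes\theta$ and $e_{ij}=E_{ij}\otimes E_{ji}$. Then $\alpha^2=\beta^2=1$ and $\alpha\beta=-\beta\alpha$. The flip exchanges $\alpha$ with $\beta$ and $e_{ij}$ with $e_{ji}$.

A homogeneous tensor $\kappa\in Q_N\otimes Q_N$ which is antisymmetric under the flip defines a purely second order operator $\partial_\kappa$ on $\mathcal O_N$, with constant coefficients, by
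\[
\partial_\kappa(\X_a\otimes\X_b)=g_{ab}\,\kappa .
\]
The symmetries of $g$ and $\kappa$ make this consistent. The operator $\partial_\kappa$ has the parity of $\kappa$, and any two such operators supercommute.

Let $\Xi=\operatorname{diag}(\lambda_i)\theta$. It acts on $Q_N\otimes Q_N$ by the commutator with $\Xi\otimes1+1\otimes\Xi$. For $c$ a monomial in $\alpha,\beta$, this reads
\[
\Xi\cdot e_{ij}c=e_{ij}\bigl((\lambda_i\alpha+\lambda_j\beta)c-(-1)^{|c|}c(\lambda_j\alpha+\lambda_i\beta)\bigr).
\]
Explicitly,
\begin{equation}\label{eq:table}
\begin{gathered}
\Xi\cdot e_{ij}=(\lambda_j-\lambda_i)\,e_{ij}(\beta-\alpha),\qquad
\Xi\cdot e_{ij}\alpha\beta=(\lambda_i+\lambda_j)\,e_{ij}(\beta-\alpha),\\
\Xi\cdot e_{ij}\alpha=\Xi\cdot e_{ij}\beta=e_{ij}\bigl((\lambda_i+\lambda_j)+(\lambda_i-\lambda_j)\alpha\beta\bigr).
\end{gathered}
\end{equation}
Let $I$ be the odd derivation of $\mathcal O_N$ with $I\X_a=-[\Xi,\X_a]$. It annihilates observables, because $\otr$ vanishes on commutators. Evaluating on $\X_a\otimes\X_b$ gives
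\begin{equation}\label{eq:equiv}
[I,\partial_\kappa]=\partial_{\Xi\cdot\kappa}.
\end{equation}

\subsection{The master equation}
Put
\[
\Omega=2\sum_{i,j}e_{ij}(\beta-\alpha),\qquad \Delta=\partial_\Omega .
\]
The operator $\Delta$ is odd, so $\Delta^2=0$. It acts on a product of odd traces as a sum over pairs of letters. By direct computation, a pair contributes
\begin{equation}\label{eq:cutjoin}
\otr(\X_au)\otr(\X_bv)\mapsto\pm2g_{ab}\otr(uv),\qquad
\otr(\X_av\X_bu)\mapsto\pm4g_{ab}\otr v\,\otr u,
\end{equation}
with signs depending only on parities. So $\Delta$ preserves observables. Up to normalization it is the operator of \cite{B1,B2}. We call $F$ \emph{closed} if $\Delta F=0$.

Let $\{\,,\}$ be the odd bracket defined by the first rule in \eqref{eq:cutjoin}. If $S$ is even and has no constant term, then
\[
\Delta e^S=\bigl(\Delta S+\tfrac12\{S,S\}\bigr)e^S .
\]
For single-trace $S$, the equation $\{S,S\}=0$ expresses the relations of a cyclic $A_\infty$-algebra \cite{K2}, curved if $S$ has a linear term.

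Suppose that $A$ is purely even, that $g_{ab}=\delta_{ab}$, and that $S$ is a combination of odd traces of words of odd length. Let $P_a$ be its cyclic derivatives. Up to nonzero constants,
\begin{equation}\label{eq:concrete}
\{S,S\}=\sum_a\otr(P_a^2),\qquad \Delta S=\sum\otr v\,\otr u .
\end{equation}
The last sum runs over all ways of reading a cyclic word of $S$ as $\X_av\X_au$ with $v$ of even length, each weighted by the coefficient of the word.

\section{The 't Hooft--Kontsevich model with several matrices}\label{sec:model}

The \emph{average} of an observable is
\[
\av F_\Lambda=\bigl(e^{\partial_{K_\Lambda}}F_N\bigr)(0),\qquad
K_\Lambda=\sum_{i,j}\frac2{\Lambda_i+\Lambda_j}\,e_{ij}\alpha\beta .
\]
The operator $\partial_{K_\Lambda}$ differentiates only the $X_a$. If $A$ is purely even and $g_{ab}=\delta_{ab}$, Wick's theorem shows that $\av F_\Lambda$ is the integral of $F|_{\eta=0}$ against the measure in \eqref{eq:integral}. Odd basis vectors of $A$ give fermionic matrices. By \eqref{eq:table},
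\begin{equation}\label{eq:KOmega}
\Xi\cdot K_\Lambda=\Omega\qquad\text{for }\Xi=\Lambda\theta .
\end{equation}

We need to integrate out only part of the entries. Let rows and columns be indexed by a set $\sI$, and let $\sJ\subset\sI$. Write $G|_\sJ$ for the result of setting all entries outside the $\sJ\times\sJ$ block to zero. Subscripts on $\Omega$ and $\Delta$ indicate the index set.

\begin{lemma}\label{lem:change}
Let $\Xi=\operatorname{diag}(\lambda_i)\theta$, with $\lambda_j=0$ for $j\in\sJ$. Let $K$ be an even antisymmetric tensor with $\Xi\cdot K=\Omega_\sI-\Omega_\sJ$. For an observable $F$ put $E_KF=(e^{\partial_K}F_\sI)|_\sJ$.
\begin{enumerate}
\item[\rm(a)] We have $\Delta_\sJ E_KF=E_K\Delta F$.
\item[\rm(b)] Suppose that $K'=K+\Xi\cdot L$ satisfies the same hypothesis, with $L$ odd and antisymmetric. Put $K_u=(1-u)K+uK'$. Then
\[
E_{K'}F-E_KF=h\Delta F+\Delta_\sJ hF,\qquad
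hF=\int_0^1\bigl(\partial_Le^{\partial_{K_u}}F_\sI\bigr)\big|_\sJ\,du .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:equiv} and $IF_\sI=0$,
\begin{equation}\label{eq:ward}
I\,e^{\partial_K}F_\sI=(\Delta_\sI-\Delta_\sJ)\,e^{\partial_K}F_\sI .
\end{equation}
Since $\Xi$ annihilates the $\sJ\times\sJ$ block on both sides, $(IG)|_\sJ=0$ for every $G$. Restricting \eqref{eq:ward} gives (a).

Equation \eqref{eq:ward} also holds for $K_u$, and $\partial_{K'-K}=I\partial_L+\partial_LI$. Therefore
\[
\frac d{du}E_{K_u}F=\bigl(\partial_L(\Delta_\sI-\Delta_\sJ)e^{\partial_{K_u}}F_\sI\bigr)\big|_\sJ .
\]
Integrating, and using $\partial_L\Delta_\sJ=-\Delta_\sJ\partial_L$, gives (b).
\end{proof}

Take $\sJ=\emptyset$, so that $\Delta_\sJ=0$. Then (a) and \eqref{eq:KOmega} give $\av{\Delta F}_\Lambda=0$. Part (b) says that the average of a closed observable can be computed with $K'$ in place of $K$.

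\section{Witten's formula with a constant propagator}\label{sec:witten}

\subsection{The $(M+N)$-dimensional model}
Let $\sI=\sM\sqcup\sN$, where $\sM$ consists of $M$ \emph{new} indices and $\sN$ of $N$ \emph{old} ones. Define the even antisymmetric tensor
\begin{equation}\label{eq:H}
H=\sum_{i,i'\in\sM}e_{ii'}\alpha\beta
+\sum_{i\in\sM,\;j\in\sN}\bigl(e_{ij}(\alpha\beta-1)+e_{ji}(\alpha\beta+1)\bigr),
\end{equation}
and put
\[
T_M(z)F=\bigl(e^{\partial_H/z}F_\sI\bigr)\big|_\sN .
\]
Suppose that $\lambda_i=z$ for all $i\in\sM$. Then \eqref{eq:table} gives
\begin{equation}\label{eq:key}
\Xi\cdot(H/z)=\Omega_\sI-\Omega_\sN,
\end{equation}
\emph{whatever the values of $\lambda_j$ for $j\in\sN$}. Indeed, the coefficient of $e_{ij}(\beta-\alpha)$ is $\bigl((z+\lambda_j)-(\lambda_j-z)\bigr)/z=2$, and the other two kinds of terms are similar.

\begin{proposition}\label{prop:witten}
The operator $T_M(z)$ commutes with $\Delta$. If $F$ is closed, then
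\begin{equation}\label{eq:witten}
\av F_{z1_M\oplus\Lambda}=\av{T_M(z)F}_\Lambda .
\end{equation}
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:key} and Lemma~\ref{lem:change}(a), with $\sJ=\sN$.

For the second, take $\Xi=(z1_M\oplus\Lambda)\theta$ and $\sJ=\emptyset$. Put $K=K_\Lambda+H/z$ and $K'=K_{z1_M\oplus\Lambda}$. By \eqref{eq:KOmega} and \eqref{eq:key}, $\Xi\cdot K=\Xi\cdot K'=\Omega_\sI$. The two tensors differ only on the mixed blocks, and
\[
\frac{2\alpha\beta}{z+\Lambda_j}-\frac{\alpha\beta\mp1}{z}
=\frac{(z-\Lambda_j)\alpha\beta\pm(z+\Lambda_j)}{z(z+\Lambda_j)} .
\]
By \eqref{eq:table}, it follows that $K'-K=\Xi\cdot L$ with
\[
L=\sum_{i\in\sM,\;j\in\sN}\frac{e_{ij}\alpha-e_{ji}\beta}{z(z+\Lambda_j)} .
\]
Lemma~\ref{lem:change}(b) gives $E_{K'}F=E_KF$, which is \eqref{eq:witten}.
\end{proof}

\subsection{Hole types}
Let $F$ be a product of odd traces. Then $\frac1{m!}(\partial_H^mF_\sI)|_\sN$ is a sum over choices of $m$ disjoint pairs of letters. Such a choice defines a ribbon graph. Its edges are the pairs, its vertices are the traces containing a paired letter, and its legs are the unpaired letters of those traces. The remaining traces are spectators.

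Split the sum further according to whether the matrix index in each corner is new or old. A term vanishes unless three conditions hold: this label is constant along each hole, every leg lies in an old hole, and every edge borders a new hole. Following \cite{FM}, we call a graph labelled in this way a \emph{hole type}.

\begin{lemma}\label{lem:holes}
Consider a hole type with $m$ edges and $n$ new holes. Let $w_1,\dots,w_b$ be the words formed by the legs along its old holes. Its contribution is
\[
\pm\,\gamma\,M^n\prod_{\rm edges}g_{aa'}\;\otr w_1\cdots\otr w_b,
\]
times the spectators, where the integer $\gamma$ depends only on the hole type. Moreover $\gamma=0$ unless $m\equiv n\pmod2$.
\end{lemma}

\begin{proof}
Each new hole carries one free index, which gives a factor $M$. An edge with an old side carries the even tensor $H_i=\sum_{j\in\sN}e_{ij}(\alpha\beta-1)$, or minus its flip. Since $(\alpha\beta-1)\alpha=\beta(\alpha\beta-1)$, we have
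\[
H_i\,(u\otimes1)=(1\otimes u)\,H_i\qquad(u\in Q_N).
\]
Thus an element of $Q_N$ can be slid along the old side of an edge, from one corner to the next.

Slide all the legs of each old hole into one corner. The contribution becomes $\phi(w_1,\dots,w_b)$, up to the factors $\pm M^n\prod g_{aa'}$, for a multilinear form $\phi$ on $Q_N$. Sliding a factor once around a hole shows that $\phi$ vanishes on commutators in each argument. Hence $\phi=\gamma\otr^{\otimes b}$. To compute $\gamma$, take $E_{11}\theta$ for every argument. This forces all old indices to equal $1$, so $\gamma$ is an integer independent of $N$.

If there are $v$ vertices, then $\phi$ is built from $v$ odd traces and from even tensors, so it has the parity of $v$. The form $\otr^{\otimes b}$ has the parity of $b$. Hence $\gamma=0$ unless $v\equiv b$. Finally, the Euler characteristic $v-m+b+n$ is even.
\end{proof}

So $T_M(z)F$ is an observable, and it depends polynomially on $M$ and $1/z$ when $F$ is a polynomial. Let $T^{(m)}$ be the coefficient of $Mz^{-m}$ in $T_M(z)$. It is the sum over hole types with one new hole and exactly $m$ edges. By Lemma~\ref{lem:holes} and \eqref{eq:Dk},
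\begin{equation}\label{eq:T}
T^{(2k)}=0,\qquad T^{(2k+1)}=-(2k-1)!!\,\D_k .
\end{equation}

\section{Proof of the Main Theorem}\label{sec:proof}

By Proposition~\ref{prop:witten} and Lemma~\ref{lem:holes}, every coefficient of $T_M(z)$ preserves observables and commutes with $\Delta$. In particular this holds for $\D_k$.

\medskip\noindent\emph{Proof of {\rm(ii)}.}
We may assume that $F$ is closed and homogeneous. Apply \eqref{eq:witten} with $M=1$, and use induction on $N$ for all closed homogeneous observables at once. This shows that $\av F_\Lambda$ is a polynomial in the $\Lambda_i^{-1}$, and that setting one of them to zero gives the average in size $N-1$. The polynomial is symmetric, and homogeneous of degree $\frac12\deg F$. So there is a unique polynomial $f$, independent of $N$, such that
\[
\av F_\Lambda=f(\tau_1,\tau_2,\dots),\qquad\tau_m=\tr\Lambda^{-m}.
\]
Now \eqref{eq:witten} reads
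\[
f(\tau_1+Mz^{-1},\ \tau_2+Mz^{-2},\ \dots)=\av{T_M(z)F}_\Lambda .
\]
Both sides are polynomials in $M$ and $1/z$. Comparing the coefficients of $Mz^{-m}$ gives
\[
\frac{\partial f}{\partial\tau_m}=\av{T^{(m)}F}_\Lambda .
\]
Any finite set of $\tau_m$ is algebraically independent for large $N$. By \eqref{eq:T}, $f$ does not involve the $\tau_{2k}$, so it is a polynomial $Z_F$ in the times $t_k=-(2k-1)!!\,\tau_{2k+1}$. By \eqref{eq:T} again, $\partial Z_F/\partial t_k=Z_{\D_kF}$. We saw in Section~\ref{sec:model} that exact observables have average zero.

\medskip\noindent\emph{Proof of {\rm(i)}.}
It remains to construct the homotopies. Let $\sI=\sM\sqcup\sM'\sqcup\sN$ and $\sJ=\sN$. Give the $\lambda_i$ the values $z$, $w$, $0$ on the three parts. Then
\[
T_{M'}(w)T_M(z)=E_K,\qquad T_M(z)T_{M'}(w)=E_{K'},
\]
where $K$ and $K'$ are each a sum of two tensors of the form $H/z$ and $H/w$. By \eqref{eq:key}, both satisfy the hypothesis of Lemma~\ref{lem:change}.

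They differ only on the blocks joining $\sM$ and $\sM'$. For $i\in\sM$ and $i'\in\sM'$, the coefficient of $e_{ii'}$ is $(\alpha\beta-1)/z$ in $K$ and $(\alpha\beta+1)/w$ in $K'$. So \eqref{eq:table} gives
\[
K'-K=\Xi\cdot L,\qquad L=\frac1{zw}\sum_{i\in\sM,\;i'\in\sM'}(e_{ii'}\alpha-e_{i'i}\beta).
\]
Lemma~\ref{lem:change}(b) yields $[T_M(z),T_{M'}(w)]=h\Delta+\Delta h$. In the expansion of $h$, every edge with a side in $\sN$ still carries a multiple of some $H_i$ or of its flip. So the sliding argument of Lemma~\ref{lem:holes} shows that $h$ preserves observables, and is polynomial in $M$, $M'$, $1/z$, $1/w$ in each degree. The coefficient of $MM'z^{-2k-1}w^{-2l-1}$ gives a homotopy for $[\D_k,\D_l]$.

\medskip
Formula \eqref{eq:insertion} follows by iterating (ii), since $\D_kF$ is closed when $F$ is. By \eqref{eq:Dk}, the $\D_k$ are coefficients of differential operators of finite order, so $Q$ is a polynomial when $S$ is.\qed

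\section{Necessity of the master equation}\label{sec:converse}

We prove Theorem~\ref{thm:converse}. The Main Theorem gives (b)$\Rightarrow$(c). Each homogeneous part of $\av{e^{cW}}_\Lambda$ is a polynomial in $c$, and taking coefficients gives (c)$\Rightarrow$(a). Assume (a) from now on. In this section averages are the ordinary integrals \eqref{eq:integral}.

\subsection{Opposite eigenvalues}
Averages of polynomials are rational functions of the eigenvalues. So we may evaluate them at
\[
\tilde\Lambda=(\varepsilon+\lambda)1_r\oplus(\varepsilon-\lambda)1_r\oplus\Lambda,\qquad\varepsilon>0,
\]
and expand at $\lambda=\infty$. The coefficients are polynomials in $r$, $\varepsilon$ and $1/\varepsilon$. Those of $t_k(\tilde\Lambda)$ do not involve $1/\varepsilon$. Hence:
\begin{equation}\label{eq:nopole}
\text{if $\av F$ is a polynomial in the $t_k$, no negative power of $\varepsilon$ occurs in $\av F_{\tilde\Lambda}$.}
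\end{equation}

Colour the three groups of indices by $+$, $-$, $\circ$. An edge with sides $\circ\circ$ has its usual weight. An edge with sides $+-$ has weight $1/\varepsilon$. All other edges will be called \emph{short}; their weights are
\begin{equation}\label{eq:short}
\frac1{\varepsilon\pm\lambda}=\pm\frac1\lambda+O(\lambda^{-2}),\qquad
\frac2{\varepsilon\pm\lambda+\Lambda_i}=\pm\frac2\lambda-\frac{2(\varepsilon+\Lambda_i)}{\lambda^2}+O(\lambda^{-3}).
\end{equation}
The edges $+-$ are the Wick contractions of the Hermitian matrices
\[
Y_a=\begin{pmatrix}0&B_a\\B_a^*&0\end{pmatrix},
\]
where the $B_a$ are $r\times r$ matrices with independent complex Gaussian entries of variance $1/\varepsilon$. Write $\E$ for the expectation over $Y$. If $f(Y)$ is a real polynomial with $f(0)=0$, then $\E f^2$ contains only negative powers of $\varepsilon$, and it vanishes only if $f=0$.

Write $\str$ for the trace over the $+$ block minus the trace over the $-$ block. Note that $\str1=0$.

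\begin{lemma}\label{lem:str}
Let $v$ be a linear combination of words of even length. If $\str v(Y)=0$ for all $r$ and $Y$, then $\otr v=0$.
\end{lemma}

\begin{proof}
We have
\[
\str(Y_{a_1}\cdots Y_{a_{2n}})=\tr(B_{a_1}B_{a_2}^*\cdots B^*_{a_{2n}})-\tr(B_{a_2}B_{a_3}^*\cdots B^*_{a_1}).
\]
Traces of distinct cyclic words in the $B_a$ and $B_a^*$ are linearly independent for large $r$. So, in each positive length, the sum of the even rotations of $v$ equals the sum of its odd rotations. A rotation by one letter changes the sign of $\otr v$, and $\otr1=0$. The claim follows.
\end{proof}

\subsection{The $A_\infty$ relation}
Here we take $\Lambda$ of size zero. The coefficient of $\lambda^0$ in $\av{W^2}_{\tilde\Lambda}$ is $\E\,W(Y)^2$. By \eqref{eq:nopole}, $W(Y)=0$ identically. If the $B_a$ are Hermitian, then $W(Y)=W(B)+W(-B)$. Hence only words of odd length occur in $W$.

Let $D_a$ be the block diagonal part of $X_a$, so that $X_a=Y_a+D_a$. Then
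\[
W(Y+D)=\sum_a\tr\bigl(D_aP_a(Y)\bigr)+O(D^2),
\]
and the matrices $P_a(Y)$ are Hermitian and block diagonal. By \eqref{eq:short}, the coefficient of $\lambda^{-2}$ in $\av{W^4}_{\tilde\Lambda}$ is
\[
3\,\E\Bigl(\sum_a\str\bigl(P_a(Y)^2\bigr)\Bigr)^2 .
\]
By \eqref{eq:nopole}, $\sum_a\str(P_a(Y)^2)=0$ identically. Lemma~\ref{lem:str} and \eqref{eq:concrete} give $\{S,S\}=0$.

\subsection{Unimodularity}
Let $\V$ be the real vector space of real-valued linear combinations of traces of words of odd length at most $\deg W$. It has finite dimension. For $U\in\V$ put
\[
\xi_YU=2\sum\str v(Y)\,\tr u(X),
\]
where the sum is over the same splittings as in \eqref{eq:concrete}. For fixed $Y$, this is an endomorphism of $\V$ that lowers the degree. We have $\xi_0=0$. For $F\in\V\otimes\V$, let $\av F_\Lambda$ be the average of the corresponding sum of products.

\begin{lemma}\label{lem:L}
Fix $r$, and let $\E$ be taken at $\varepsilon=1$. There is an endomorphism $\zeta$ of $\V$, lowering the degree, such that the operator
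\[
\LL=\E(\xi_Y\otimes\xi_Y)+\zeta\otimes1+1\otimes\zeta
\]
on $\V\otimes\V$ has the following property. If $\av F_\Lambda$ is a polynomial in the $t_k$, then $\av{\LL F}_\Lambda=0$ for all $\Lambda$.
\end{lemma}

\begin{proof}
Let $r$ and $\varepsilon$ vary for the moment. In the coefficient of $\lambda^{-2}$ in $\av{UU'}_{\tilde\Lambda}$, keep only the monomials $r^n\varepsilon^{-e}$ with $e>0$ and $n\equiv e\pmod2$. We compute this part by contracting the short edges first. There are one or two of them.

The contraction turns the two traces into several cyclic words, possibly empty. In each of these, either all corners are coloured $\circ$ (an \emph{outer} word), or all are coloured $\pm$ (an \emph{inner} word). Inner words have even length, because their colours alternate. There is at least one inner word, since a short edge has a side coloured $\pm$. If there are $c$ inner words, Euler's formula shows that averaging over $Y$ produces monomials $r^n\varepsilon^{-e}$ with $n\equiv e+c$. There are four cases.
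\begin{enumerate}
\item \emph{A short edge joins the two traces.} With one short edge we get a single word, which is inner. With two short edges we get two words, and the parity condition keeps only $c=2$. There is no outer word, so the contribution does not depend on $\Lambda$.
\item \emph{There is one short edge, and it is a loop.} It cuts its trace into an outer word of odd length and an inner word, so $c=1$. The parity condition discards the term $\Lambda_i/\lambda^2$ of \eqref{eq:short} and keeps the term $\varepsilon/\lambda^2$.
\item \emph{There are two short loops on the same trace.} They cut it into one or three words. We keep only $c=2$, and then the third word is outer and of odd length.
\item \emph{There is one short loop on each trace.} Then $c=2$, and the total is $\E\av{\xi_YU\,\xi_YU'}_\Lambda$. All its monomials are kept, since $\xi_0=0$.
\end{enumerate}
In cases 2 and 3, one trace is untouched. The other is replaced by a combination of traces of shorter words of odd length, with coefficients independent of $\Lambda$. Set $\varepsilon=1$, fix $r$, and call this operation $\zeta$. It has real coefficients on words, and it commutes with the reversal of words, as one sees by reflecting the diagrams. So it preserves $\V$.

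The part of $\av F_{\tilde\Lambda}$ that we have kept is therefore $\av{\LL F}_\Lambda$ plus a constant. Under the hypothesis on $F$ it vanishes, by \eqref{eq:nopole}. Since $\av{\LL F}_\Lambda\to0$ as $\Lambda\to\infty$, the constant is zero too.
\end{proof}

The zero function is a polynomial in the $t_k$, so the lemma can be iterated. This gives $\av{\LL^n(W\otimes W)}_\Lambda=0$ for all $n\ge1$. Since $\LL$ is nilpotent,
\[
F_u=e^{u\LL}(W\otimes W)
\]
is a polynomial in $u$, and its average does not depend on $u$.

For $u\ge0$, both $\exp\bigl(u\,\E(\xi_Y\otimes\xi_Y)\bigr)$ and $e^{u\zeta}\otimes e^{u\zeta}$ preserve the cone of positive semidefinite symmetric tensors. By the Lie product formula, so does $e^{u\LL}$. For large $N$ the form $\av{UU'}_\Lambda$ is positive definite on $\V$, so the tensors in this cone with a given average form a bounded set. Thus the polynomial $F_u$ is bounded for $u\ge0$, and hence constant. This means that $\LL(W\otimes W)=0$.

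Let $\ell$ be a linear form on $\V$ with $\ell(W)=0$. Applying $\ell\otimes\ell$ gives $\E\,\ell(\xi_YW)^2=0$. So $\xi_YW$ is a multiple of $W$ for every $Y$. Since $\xi_Y$ lowers the degree, $\xi_YW=0$, and this holds for every $r$. Now apply Lemma~\ref{lem:str} to the coefficient of each cyclic word $u$ in $\xi_YW$. By \eqref{eq:concrete} we get $\Delta S=0$, which completes the proof of Theorem~\ref{thm:converse}.\qed

\begin{remark}
Reality cannot be dropped from Theorem~\ref{thm:converse}: the even potential $W=\tr(X_1+\sqrt{-1}X_2)^4$ has $\av{e^{cW}}_\Lambda=1$. We prove no converse for multi-trace or non-polynomial potentials.
\end{remark}

\section{Examples and Applications}\label{sec:final}

\subsection{The one-matrix model}
Let $A=\C$. Since $\otr\X^{2j}=0$, the observables are the polynomials in the even elements $p_j=\otr\X^j$, with $j$ odd. We identify $p_j$ with $\tr X^j$. The odd operator $\Delta$ vanishes on observables. So every observable is closed, and the $\D_k$ commute exactly.

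\begin{lemma}\label{lem:inj}
Let $V\ne0$ be an odd polynomial, and let $Q\in\C[p_1,p_3,\dots]$. If $\av{Qe^{\tr V}}_\Lambda=0$ for all $N$ and $\Lambda$, then $Q=0$.
\end{lemma}

\begin{proof}
Each homogeneous part $G$ of $Qe^{\tr V}$ has average zero. By unitary invariance, $\int G(X)e^{-\tr\Lambda X^2/2}\,dX=0$ for all positive definite $\Lambda$. The Laplace transform is injective, so the image of $G\,dX$ under $X\mapsto X^2$ vanishes. Apply Weyl's integration formula and sum over the parts $G$. For positive $y_1,\dots,y_N$ this gives
\[
\sum_{\sigma\in\{\pm1\}^N}Q(\sigma_1y_1,\dots,\sigma_Ny_N)\prod_{i<j}(\sigma_iy_i-\sigma_jy_j)^2\;e^{\sum_i\sigma_iV(y_i)}=0 .
\]
The exponents differ by nonconstant polynomials, so the exponentials are linearly independent over $\C[y]$. Hence $Q$ vanishes for every $N$.
\end{proof}

We need the weight of one hole type. Consider a polygon with $m$ vertices, bounding a new hole, where each vertex comes from the term $x\,p_{\nu+2}/(\nu+2)$ of the potential. By Lemma~\ref{lem:holes}, its contribution is a multiple of $p_{m\nu}$ which can be computed with $M=N=1$.

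Write the old entry of $\X$ as $\rho\theta$, with $\rho$ a scalar, and the mixed entries as $\eta+y\theta$ and $\eta'+y'\theta$. Each vertex gives $x\rho^\nu(yy'-\eta\eta')$. By \eqref{eq:H}, the contraction of $yy'$ is $1$ and that of $\eta\eta'$ is $-1$. So the connected diagrams add up to $\log\frac{1+x\rho^\nu}{1-x\rho^\nu}$. By \eqref{eq:T}, the polygon with $2k+1$ vertices contributes to $\D_k$ the factor
\begin{equation}\label{eq:polygon}
-\frac{2\,x^{2k+1}}{(2k+1)!!}\;p_{(2k+1)\nu}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
A hole type occurring in $\D_k$ is connected and has $2k+1$ edges. So it has $4k+2$ paired letters and at most $2k+2$ vertices. Each vertex has a new corner, and the letters next to that corner are paired. Thus a vertex of valence $j\ge3$ has at least two paired letters and at most $j-2$ legs. A univalent vertex has no legs.

We begin with (ii). Give $p_j$ degree $j$, and let $\tilde\D_k=e^{-\tr V}\D_ke^{\tr V}$ act on $\C[p_1,p_3,\dots]$. By the count above, the vertices taken from $V$ supply at most $(2k+1)\nu$ legs, with equality only for the polygon in \eqref{eq:polygon}. Hence, for some constant $C_k\ne0$,
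\[
\tilde\D_kQ=C_k\,p_{(2k+1)\nu}\,Q+\text{terms of degree less than }\deg Q+(2k+1)\nu .
\]
The numbers $(2k+1)\nu$ are exactly the odd multiples of $\nu$. Apply all monomials in the commuting operators $\tilde\D_k$ to all monomials in the remaining $p_j$. Every monomial in $p_1,p_3,\dots$ then occurs exactly once as a leading term, so we obtain a basis of $\C[p_1,p_3,\dots]$. The map $Q\mapsto\av{Qe^{\tr V}}_\Lambda$ is injective by Lemma~\ref{lem:inj}, and it turns $\tilde\D_k$ into $\partial/\partial t_k$ by the Main Theorem. This proves (ii).

For (i), let $W$ be as in \eqref{eq:onematrix}. In $e^{-W}\D_ke^W$, write each $p_{2j+1}$ as a multiple of $\partial W/\partial s_j$, and replace the latter by $\partial/\partial s_j$, placed on the right. This defines the operator $D_k$ with $D_ke^W=\D_ke^W$. It is triangular by the count above, and $\partial Z/\partial t_k=D_kZ$.

The degree of $D_k$ in $s_1$ is at most $2k+1$, with equality only for the trivalent polygon. Put $\nu=1$ and $x=\sqrt{-1}\,s_1/2$ in \eqref{eq:polygon}, and use
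\[
\frac{\partial W}{\partial s_k}=-\sqrt{-1}\,(-1/2)^k\,\frac{p_{2k+1}}{2k+1}.
\]
This gives $c_k^{-1}=2^k(2k-1)!!$.

If a triangular operator annihilates $Z$, then by Lemma~\ref{lem:inj} its coefficients vanish at every nonzero finitely supported $s_*$. So it is zero, which proves uniqueness. Since $D_kD_le^W=\D_l\D_ke^W$, the $D_k$ commute.

By (ii) with $\nu=1$, evaluating the coefficients at $s^\circ_*=(0,1,0,\dots)$ turns $P\mapsto D_P$ into a bijection $\C[\partial/\partial t_*]\to\C[\partial/\partial s_*]$. In particular $P\mapsto D_P$ is injective. Let $B$ be a triangular operator commuting with all the $D_k$. After subtracting some $D_P$, we may assume that $Bf$ vanishes at $s_*^\circ$ for every polynomial $f$. The $D_k$ preserve polynomials, so $D_{P'}Bf=BD_{P'}f$ vanishes at $s_*^\circ$ for every $P'$. Thus all derivatives of $Bf$ vanish there. Since $Bf$ has bounded degree, it is zero. Hence $B=0$, and maximality follows.
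\end{proof}

\subsection{Example computation: the quintic potential}
Let $W=x\,p_5/5$, with $x=-\sqrt{-1}\,s_2/4$. A hole type in $\D_1$ has three edges, so it has two or three vertices. With two vertices it has four legs, and by Lemma~\ref{lem:holes} and Euler's formula it can only produce $p_1p_3$. With three vertices it is the triangle. Hence
\[
e^{-W}\D_1e^W=\gamma\,x^2p_1p_3-\tfrac23x^3p_9
\]
for some constant $\gamma$. The Gaussian averages $\av{p_1p_3}_\Lambda=3\tau_1^2$ and $\av{p_5^2}_\Lambda=180\tau_1^5+600\tau_1^2\tau_3+165\tau_5$ give $\gamma=-4$. Therefore
\[
\frac{\partial}{\partial t_1}\av{e^W}_\Lambda=
\Bigl\langle\Bigl(\frac{s_2^2}4\tr X\,\tr X^3-\frac{\sqrt{-1}}{96}s_2^3\tr X^9\Bigr)e^W\Bigr\rangle_\Lambda .
\]
This corrects the sign of the first term in the formula of \cite[\S7.4]{FM}.

\subsection{Closed observables in several matrices}
Let $A$ be a symmetric Frobenius algebra, with trace $\Tr$ and basis $r_a$, and put $\X=\sum_a\X_ar_a$. For central elements $\sigma_j\in A$, let
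\[
S=\sum_j\otr\Tr(\sigma_j\X^{2j+1}).
\]
Positive even powers of $\X$ are commutators, and the map $r\mapsto\sum g_{ab}r_arr_b$ annihilates commutators. By \eqref{eq:cutjoin}, it follows that $\{S,S\}=\Delta S=0$. Sums of matrix algebras give real potentials as in Theorem~\ref{thm:converse}. We do not classify the real polynomial solutions.

Closed observables also come directly from graphs. Let $\Gamma$ be a ribbon graph with $m$ edges, and let $A$ be the sum of $m$ even hyperbolic planes. Assign a different plane to each edge, and write its two isotropic letters on the two half-edges. Multiply the odd traces read at the vertices, and average over all such labellings. This gives an observable $F_\Gamma$.

The average $\av{F_\Gamma}_\Lambda$ is the amplitude of $\Gamma$ in the model of \cite{K1} if all valences are odd, and is zero otherwise. By \eqref{eq:cutjoin}, $\Delta$ acts by contracting an edge, and contracting a loop splits its vertex in two. So the Main Theorem applies to every linear combination of ribbon graphs that is a cycle for this differential.

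\subsection{An $A_\infty$-algebra for which the theorem fails}\label{sec:counter}
Let $A=\C^4$ with $g_{ab}=\delta_{ab}$, and call the four letters $x,y,u,v$. Put
\[
S_0=\tfrac13\otr x^3,\qquad G=\otr(yxyx\,u^2v^2),\qquad S=e^{\{G,\cdot\}}S_0=S_0+S_1+\cdots .
\]
The terms have degrees $3,9,15,\dots$. Since $\{G,\cdot\}$ is an even derivation of the bracket, $\{S,S\}=0$. So $S$ defines a cyclic $A_\infty$-algebra. By \eqref{eq:cutjoin}, $S_1$ is a nonzero multiple of
\[
U=\otr\bigl(x^2(y\,x\,u^2v^2\,y+u^2v^2\,y\,x\,y)\bigr).
\]
The part of $e^S$ of degree $12$ is $S_0S_1+S_0^4/24$, and $\av{S_0^4}_\Lambda$ is a polynomial in the $t_k$. We show that $\av{S_0U}_\Lambda$ is not.

Put $q_i=\sum_j2/(\Lambda_i+\Lambda_j)$. Averaging over $y,u,v$ turns $U$ into
\[
\sum_{i,j}\frac{2(q_i^2+q_j^2)}{\Lambda_i+\Lambda_j}\,(x^2)_{ii}\,x_{jj}.
\]
Replace $\Lambda$ by a direct sum of $n$ copies of itself. Then $\av{S_0U}$ becomes a polynomial in $n$. Its leading term arises by contracting $x_{jj}$ with $S_0$ and closing the two remaining loops. The coefficient of $n^6$ is thus
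\[
\sum_{i,j}\frac{2(q_i^2+q_j^2)}{\Lambda_i+\Lambda_j}\,\frac{q_iq_j}{\Lambda_j}
=2\,(\tr\Lambda^{-1})^2\sum_i\frac{q_i^3}{\Lambda_i}.
\]
For $\Lambda=\operatorname{diag}(\lambda,\mu,\mu)$ and $\mu\to-\lambda$, this is asymptotic to $96\lambda^{-3}(\lambda+\mu)^{-3}$. A polynomial in the $t_k$ has no such pole. Hence $\av{e^S}_\Lambda$ is not a series in the $t_k$, and the quantum master equation in the Main Theorem cannot be replaced by the $A_\infty$ relation.

\begin{thebibliography}{99}

\bibitem{AC} E. Arbarello and M. Cornalba, \emph{Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves}, J. Algebraic Geom. 5 (1996), 705--749.

\bibitem{B1} S. Barannikov, \emph{Modular operads and Batalin--Vilkovisky geometry}, Int. Math. Res. Not. (2007).

\bibitem{B2} S. Barannikov, \emph{Noncommutative Batalin--Vilkovisky geometry and matrix integrals}, arXiv:0912.5484.

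\bibitem{B3} S. Barannikov, \emph{Supersymmetry and cohomology of graph complexes}, arXiv:1803.11549.

\bibitem{BW} G. Borot and R. Wulkenhaar, \emph{A note on BKP for the Kontsevich matrix model with arbitrary potential}, arXiv:2306.01501.

\bibitem{DFIZ} P. Di Francesco, C. Itzykson and J.-B. Zuber, \emph{Polynomial averages in the Kontsevich model}, Comm. Math. Phys. 151 (1993), 193--219.

\bibitem{FM} D. Fiorenza and R. Murri, \emph{Matrix integrals and Feynman diagrams in the Kontsevich model}, Adv. Theor. Math. Phys. 7 (2003); arXiv:math/0111082.

\bibitem{I} K. Igusa, \emph{Combinatorial Miller--Morita--Mumford classes and Witten cycles}, Algebr. Geom. Topol. 4 (2004), 473--520.

\bibitem{K1} M. Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992), 1--23.

\bibitem{K2} M. Kontsevich, \emph{Feynman diagrams and low-dimensional topology}, First European Congress of Mathematics, Vol. II, Birkh\"auser, 1994, 97--121.

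\bibitem{M} G. Mondello, \emph{Combinatorial classes on $\overline{\mathcal M}_{g,n}$ are tautological}, Int. Math. Res. Not. (2004); arXiv:math/0303207.

\bibitem{O} A. Yu. Orlov, \emph{Notes about KP/BKP correspondence}, arXiv:2104.05790.

\bibitem{W} E. Witten, \emph{On the Kontsevich model and other models of two dimensional gravity}, preprint IASSNS-HEP-91/24.

\end{thebibliography}

\end{document}
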